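\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Ob}{Ob}
\DeclareMathOperator{\coker}{coker}
\def\A{\mathcal{A}}
\def\C{\mathbb{C}}
\def\E{\mathcal{E}}
\def\G{\mathcal{G}}
\def\HH{\mathbf{H}}
\def\L{\mathcal{L}}
\def\N{\mathcal{N}}
\def\O{\mathcal{O}}
\def\P{\mathbb{P}}
\def\T{\mathcal{T}}
\def\W{\mathcal{W}}
\def\fb{\mathfrak{b}}
\def\fg{\mathfrak{g}}
\def\fm{\mathfrak{m}}
\def\fp{\mathfrak{p}}
\def\fu{\mathfrak{u}}
\def\fz{\mathfrak{z}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
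\newtheorem{notation}[theorem]{Notation}
\newtheorem{hyp}[theorem]{Hypothesis}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Regular Sections of Homogeneous Space Fibrations]{Regular Sections of Homogeneous Space Fibrations over Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Zhu, a family of projective homogeneous spaces over a surface has a rational section when its elementary obstruction vanishes. By smoothing two-dimensional combs, we prove in characteristic zero that the section can be chosen without base points, provided that the third homotopy group of the fiber is zero. This holds for every smooth family over every smooth quasi-projective surface. For every other fiber we give a counterexample.
\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be an algebraically closed field of characteristic zero. A projective family of rationally connected varieties over a smooth $k$-curve has a rational section \cite{GHS}, and this section is automatically a morphism. Over a surface $S$ there are two separate questions. Does a family have a rational section? If so, does it have one that is defined at every point of $S$?

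For projective homogeneous spaces, the first question is governed by the \emph{elementary obstruction}, the obstruction to the existence of a universal torsor on the generic fiber. De Jong, He and Starr \cite{dJHS} treated Picard number one. Borovoi, Colliot-Th\'el\`ene and Skorobogatov \cite{BCTS} deduced the case of homogeneous spaces with connected stabilizers under a linear $k(S)$-group from the period-index theorem and Serre's conjecture II. Zhu gave a geometric proof of the following statement, in all characteristics.

\begin{theorem}[Zhu {\cite[Thm. 1.4]{Zhu}}]\label{zhu}
Let $X$ be a $k(S)$-variety that is geometrically a projective homogeneous space $G/P$. Then $X$ has a $k(S)$-point exactly when its elementary obstruction is zero.
\end{theorem}

The geometric proofs construct a section on a blowup of $S$. Topology suggests when the blowup should be unnecessary. The obstructions to a continuous section with simply connected fiber $X_0$ lie in $H^3(S,\pi_2(X_0))$ and $H^4(S,\pi_3(X_0))$, and the elementary obstruction is the counterpart of the first. For $X_0=G/P$ with Levi subgroup $L$, the group $\pi_3(X_0)$ is the cokernel of $\pi_3(L)\to\pi_3(G)$, a map given by Dynkin indices. Hence it vanishes if and only if
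\begin{equation}\label{long}
\text{each component of the Dynkin diagram of $G$ contains a long root of $L$.}
\end{equation}
In simply laced types all roots count as long. For general $k$ we write $\pi_3(X_0)=0$ to mean \eqref{long}. We prove that this is exactly the condition under which the conclusion of Theorem \ref{zhu} can be strengthened.

\begin{theorem}\label{main}
Let $X_0=G/P$ be a projective homogeneous space over $k$.
\begin{enumerate}
\item Assume that $\pi_3(X_0)=0$. Let $S$ be a smooth quasi-projective surface, and let $X\to S$ be a smooth projective morphism with geometric fibers isomorphic to $X_0$. Then $X\to S$ has a section defined on all of $S$ if and only if the elementary obstruction of the generic fiber vanishes.
\item If $\pi_3(X_0)\neq0$, there is a Zariski locally trivial $X_0$-bundle over a smooth projective surface which has no section.
\end{enumerate}
\end{theorem}

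In (1) the Picard number is arbitrary, the family may be an outer form, and it may degenerate at infinity. In Picard number one, (1) covers every $X_0$ except $\P^1$, the Lagrangian Grassmannians and the adjoint variety of $G_2$.

\begin{cor}\label{cor}
Let $S$ be a smooth quasi-projective surface.
\begin{enumerate}
\item Let $G$ be a simple simply connected $k$-group and $\alpha$ a long simple root. Every $G$-torsor over $S$ has a reduction to the parabolic subgroup whose Levi subgroup has roots $\pm\alpha$.
\item Every nondegenerate quadratic bundle of rank at least $6$ on $S$ has an isotropic line subbundle. This can fail in rank $5$.
\end{enumerate}
\end{cor}

Part (1) is a version for surfaces of the existence of Borel reductions over curves, cf.\ \cite{DS}. For $SL_n$ it follows from Serre's classical general position argument. Sections over affine bases can be studied by $\mathbb A^1$-homotopy theory \cite{AHW}, and sections over relative curves with henselian base are constructed in \cite{BS}.

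\begin{remark}
Theorem \ref{zhu} is an input to the proof. What is new is the passage from a rational section to a regular one. We do not treat positive characteristic, and for $\pi_3(X_0)\ne0$ we do not decide which individual families have sections.
\end{remark}

\subsection{Sketch of the proof of Theorem \ref{main}}
Induction on the Dynkin diagram reduces (1) to fibers in which every line extends to an unobstructed plane (Hypothesis \ref{H}).

\medskip\noindent\textbf{Step 1} A general rational curve of any class in $X_0$ is then the restriction of an unobstructed morphism $\P^2\to X_0$. Gluing in such a plane removes a base point from an unobstructed rational section.

\medskip\noindent\textbf{Step 2} A sufficiently positive section over a curve $C$ extends to twisting ruled surfaces $C\times\P^1\to X$, in a general direction along the fiber of the Abel map.

\medskip\noindent\textbf{Step 3} We attach these ruled surfaces to a rational section along many curves of $S$. Where two curves cross, we insert a quadric surface.

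\medskip\noindent\textbf{Step 4} This comb deforms to an unobstructed rational section, and Step 1 removes all its base points.

\medskip
Step 3 is modeled on the use of combs of curves in \cite{Kollar,GHS}. Twisting surfaces come from \cite{HS,dJHS}. The use of Abel maps, of torus orbits and of induction on the Picard number follows \cite{dJHS,Zhu}.

Section 2 contains the deformation theory, and Section 3 carries out Step 1. Sections 4 and 5 give Step 2, and Section 6 gives Steps 3 and 4. Section 7 contains the induction and the counterexamples. Until Section 7 we take $k=\C$, and limits refer to the classical topology.

\section{Flag Bundles and Obstruction Spaces}

\subsection{Flag bundles}
A \emph{flag bundle} $X\to\Sigma$ is the scheme of parabolic subgroups of a fixed type in an adjoint semisimple $\Sigma$-group $G$. Every family in Theorem \ref{main} has this form \cite{Dem}. A simple root is \emph{marked} if it is not a root of the Levi subgroup. We call $G$ \emph{inner} if the monodromy on its Dynkin diagram is trivial. This holds on a finite \'etale cover.

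The effective curve classes of a fiber $X_0$ are the sums $\beta=\sum e_\alpha\alpha^\vee$ over the marked roots, with $e_\alpha\ge0$. The \emph{degree} is $\sum e_\alpha$, and \emph{lines} are the curves of degree one. The space $\Hom_\beta(\P^1,X_0)$ is smooth and irreducible \cite{KP}. Since $X_0$ is homogeneous and simply connected, so is the space of such maps with a given value at $0$.

Let $\fp\subset\fg$ be the universal parabolic subalgebra on $X$. The relative tangent bundle $\T=\fg/\fp$ lies in an exact sequence
\begin{equation}\label{atiyah}
0\to\fz\to\A\to\T\to0,\qquad \A=\fg/[\fp,\fp],
\end{equation}
where $\fz$ is pulled back from $\Sigma$. If $G$ is inner, a basis of the characters of the parabolic gives line bundles $\L_i$ on $X$. Then $\fz$ is trivial and \eqref{atiyah} is their relative Atiyah sequence.

\begin{notation}\label{V}
Let $G$ be inner over a smooth projective curve $C$. Let $\tau$ be a \emph{Borel section}, that is, a section of the bundle of Borel subgroups, with Lie algebra $\fb$. Then $\tau^*\T$ is filtered by line bundles $L_\gamma$ indexed by the positive roots, with $L_{\gamma+\gamma'}=L_\gamma\otimes L_{\gamma'}$. For $\alpha$ simple, let $\fp_\alpha\supset\fb$ have Levi roots $\pm\alpha$, and put $V_\alpha=V_\alpha(\tau)=[\fp_\alpha,\fp_\alpha]/[\fb,\fb]$. There is an exact sequence
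$$0\to\O_C\xrightarrow{\ v\ }V_\alpha\to L_\alpha\to0.$$
The bundle of lines $\P(V_\alpha)$ parametrizes the Borel subalgebras of $\fp_\alpha$, and $v$ corresponds to $\tau$. The bundle $\tau^*\A$ has a filtration with $\A^1=\bigoplus V_\alpha$ and $\A^j/\A^{j-1}=\bigoplus_{\mathrm{ht}\,\gamma=j}L_\gamma$ for $j\ge2$.
\end{notation}

\subsection{Deformations of sections}
Let $\Sigma$ be a smooth proper two-dimensional Deligne--Mumford stack with trivial generic stabilizer and projective coarse space. Stacks are needed only when $S$ is not projective. Let $X\to\Sigma$ be a flag bundle. For $W$ over $\Sigma$, a \emph{section over $W$} is a $\Sigma$-morphism $f:W\to X$. For an effective divisor $D$ on $\Sigma$, put
\begin{align*}
\Ob_D(f)&=\mathrm{im}\big(H^1(W,f^*\A(-D))\to H^1(W,f^*\T(-D))\big)\\
&=\ker\big(H^1(W,f^*\T(-D))\to H^2(W,\fz(-D))\big).
\end{align*}

\begin{construction}\label{families}
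We use three flat families $\W\to B$. Each is a blowup of $\Sigma\times B$ away from the stacky points.
\begin{enumerate}
\item[(I)] Fix distinct points $z_1,\dots,z_n$. Let $B$ be a small neighborhood of $(z_j)$ in $\Sigma^n$, and blow up the $n$ moving points.
\item[(II)] Multiply the preceding base by $\mathbb A^1$, with coordinate $\epsilon$, and blow up the moving points only over $\epsilon=0$. A fiber over $\epsilon=0$ is the blowup of $\Sigma$ with a plane glued along a line to each exceptional curve.
\item[(III)] Let $C_1,\dots,C_n$ be smooth projective curves immersed in $\Sigma$ with trivial normal bundles, whose total image has only ordinary double points. Let $B=\mathbb A^n$. Blow up the ideal which is \'etale locally the product of the ideals $(x,\epsilon_i)$, one for each branch $x=0$ of each $C_i$.
\end{enumerate}
In (III) the local equations are $xt=\epsilon_i$, one for each branch. The fiber $\W_0$ is the union of $\Sigma$, the surfaces $C_i\times\P^1$ glued along $C_i\times0$, and a quadric $\P^1\times\P^1$ for each double point. The two axes of the quadric are the two rulings over that point. In (II) and (III) the family is the product $\Sigma\times B$ where all the $\epsilon$'s are nonzero.
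\end{construction}

Let $\HH$ be the space of pairs $(b,f)$, with $f$ a section over $\W_b$. It is an algebraic space locally of finite type \cite{Olsson}. Suppose that $D$ misses the centers of the blowup. Let $\HH_D\subset\HH$ be the locus of sections agreeing with a given $f$ on $D$. Let
$$\kappa_D:T_bB\to H^1(\W_b,f^*\T(-D))$$
be the obstruction to lifting a tangent vector of $B$ to $\HH_D$.

\begin{lemma}\label{deform}
For any $D$, the condition $\Ob_D(f)=0$ is open on $\HH$. If $D$ misses the centers, the following hold.
\begin{enumerate}
\item The image of $\kappa_D$ lies in $\Ob_D(f)$, and equality is an open condition on $\HH$.
\item If equality holds, $\HH_D$ is smooth at $(b,f)$ and its tangent space maps onto $\ker\kappa_D$. If also $H^2(\Sigma,\fz(-D))=0$, then $\HH\to\Hom_\Sigma(D,X)$ is smooth at $(b,f)$.
\end{enumerate}
\end{lemma}

\begin{proof}
In all three cases the map $\pi:\W_b\to\Sigma$ satisfies $R\pi_*\O=\O$. A line bundle on $\W_b$ can be made trivial on the fibers of $\pi$ by twisting with exceptional divisors of $\W$, and it then comes from $\Sigma$. So it extends to $\W$. The same holds over any finite \'etale cover of $\Sigma$.

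Let $R'\to R$ be a small extension of Artin local rings with kernel $J$. The obstruction to lifting an $R$-point $f_R$ of $\HH_D$ over an $R'$-point of $B$ lies in $H^1(f^*\T(-D))\otimes J$. We compute its image in $H^2(\fz(-D))\otimes J$ after a finite \'etale cover making $G$ inner. There it is the obstruction to extending the bundles $f_R^*\L_i$ together with their identifications along $D$. Divide such a bundle by the above extension of $f^*\L_i$. The logarithm identifies the result with an element of $H^1(\Sigma,\O(-D))\otimes\fm_R$, which lifts to $R'$.

Thus $\Ob_D(f)$ is an obstruction space for $\HH_D\to B$. Formally, $\HH_D$ is the zero locus of a map $B\times H^0(f^*\T(-D))\to\Ob_D(f)$ with linear part $\kappa_D$. If $H^2(\fz(-D))=0$, then $\Ob_D(f)$ is all of $H^1$, which is an obstruction space for $\HH\to B\times\Hom_\Sigma(D,X)$. This proves (2) and the inclusion in (1).

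Equality in (1) means that
$$T_bB\to H^1(\W_b,f^*\T(-D))\to H^2(\Sigma,\fz(-D))$$
is exact. Locally on $\HH$ the middle term is computed by a complex of vector bundles $K^0\to K^1\to K^2$. The condition becomes the exactness of $K^0\oplus TB\to K^1\to K^2\oplus H^2(\Sigma,\fz(-D))$ at the given point, which is open. Omitting $TB$ proves the first assertion of the lemma.
\end{proof}

We call $f$ \emph{unobstructed relative to $D$} if equality holds in (1). Where the family is a product, $\kappa_D=0$. So nearby sections $f'$ over that locus satisfy $\Ob_D(f')=0$.

\begin{definition}
Fix a line $\ell=\P^1\subset\P^2$. A curve $\P^1\to X_0$ is \emph{fillable} if it extends to a morphism $h:\P^2\to X_0$ with $H^1(h^*\T(-1))=0$.
\end{definition}

Restriction to $\ell$ is smooth at such an $h$. So the fillable curves form an open set, stable under $\Aut(\P^1)\times\Aut(X_0)$.

\begin{lemma}\label{contract}
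Let $f$ be a section over the blowup of $\Sigma$ at $z_1,\dots,z_n$, fillable on each exceptional curve. Suppose that $f$ is unobstructed relative to $D$ in the family \textup{(I)}. Then, away from the $z_j$, it is a limit of sections $f'$ over $\Sigma$ with $f'|_D=f|_D$ and $\Ob_D(f')=0$.

Finitely many conditions $\Ob_{D'}=0$ satisfied by $f$, for divisors $D'$ on $\Sigma$, can be preserved. If $H^2(\Sigma,\fz(-D))=0$, the restrictions $f'|_D$ can instead be taken to be the tail of any sequence converging to $f|_D$.
\end{lemma}

\begin{proof}
Glue $f$ and the fillings to a section over the special fiber $\W_0$ of (II). Since $H^1(h^*\T(-1))=0$, restriction from $\W_0$ to the blowup is injective on $H^1(\T(-D'))$ for every $D'$. So the motions of the $z_j$ already map onto $\Ob_D$, and the given vanishings hold on $\W_0$. By Lemma \ref{deform}, the function $\epsilon$ on $\HH_D$ is smooth at this point. Take nearby points with $\epsilon\ne0$. In the last case, the map $\HH\to\mathbb A^1\times\Hom_\Sigma(D,X)$ is smooth.
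\end{proof}

\section{Filling Rational Curves on Homogeneous Spaces}

\begin{hyp}\label{H}
Every line in $X_0$ is fillable.
\end{hyp}

\begin{lemma}\label{CM}
Let $\N$ be a coherent sheaf on $\P^2$, locally free near $\ell$. Suppose that $\N|_\ell$ is globally generated and that $H^0(\N)\to H^0(\N|_\ell)$ is onto. Then $H^1(\N(-1))=0$ and $\N$ is globally generated.
\end{lemma}

\begin{proof}
The map $H^0(\N(j))\to H^0(\N(j)|_\ell)$ is onto for all $j\ge0$, so $H^1(\N(j-1))$ injects into $H^1(\N(j))$. Also $H^2(\N(j-1))$ injects into $H^2(\N(j))$ for $j\ge-1$. By Serre vanishing, $\N$ is $0$-regular in the sense of Castelnuovo and Mumford.
\end{proof}

\begin{prop}\label{lines}
Let $X_0=G/P$ with $G$ simple. Suppose that the marked roots form one orbit of a group of diagram automorphisms, and that some long simple root is unmarked. Exclude the case of a short marked root of $F_4$. Then Hypothesis \ref{H} holds.
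\end{prop}

\begin{proof}
By Lemma \ref{CM}, it suffices to put each line in a plane to which all its first order deformations extend.

Suppose that the marked roots are long. The long simple roots form a connected subdiagram. So one marked root, and by symmetry each marked root $\alpha$, is adjacent to an unmarked long root. The corresponding subgroup of type $A_2$ has an orbit $\P^2$ whose lines have class $\alpha^\vee$. The lines of this class form a single $G$-orbit \cite[Thm. 4.3]{LM}. This settles the long case.

Among the short cases, $B_n/P_n\cong D_{n+1}/P_{n+1}$ and $G_2/P_1\cong B_3/P_1$ are already covered. There remains the variety of isotropic $i$-planes in a symplectic space of dimension $2n$, with $i<n$. Its lines are parametrized by an isotropic $(i-1)$-plane $U$ and a line in $\P(U^\perp/U)$. The latter space has dimension at least three. Choosing a plane in it through the line gives a smooth surjective map to the variety of lines.
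\end{proof}

\begin{prop}\label{fill}
Under Hypothesis \ref{H}, a general curve $\P^1\to X_0$ of any class $\beta$ is fillable.
\end{prop}

\begin{proof}
We use induction on the degree, which we may assume to be at least two. We first extend an arbitrary curve $c$ of class $\beta$ to a blowup of $\P^2$ at distinct points off $\ell$, so that all exceptional curves have smaller degree.

Choose a Borel section $\tau$ lifting $c$ whose class $\tilde\beta$ has minimal degree. Since $\tilde\beta$ is a nonzero sum of simple coroots, $\langle\alpha,\tilde\beta\rangle>0$ for some simple root $\alpha$. The bundle $V_\alpha$ has positive degree and a nowhere vanishing section. Hence $V_\alpha=\O(a)\oplus\O(b)$ with $0\le a\le b$ and $b>0$. A subbundle $\O(b)$ defines a Borel section of class $\tilde\beta-b\alpha^\vee$. By minimality, $\alpha$ is marked.

Write $\ell=\{z=0\}$ and $o=(0:0:1)$. Extend the two components of $v$ to general forms $F,F'$ of degrees $a,b$ in $x,y,z$. Then
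$$(x:y:z)\mapsto\big((x:y),[F:F']\big)$$
is a rational map $\P^2\dashrightarrow\P(V_\alpha)\to X_0$ extending $c$. It is resolved by blowing up $o$ and the transversal common zeros of $F$ and $F'$. The exceptional curve over $o$ maps to the section given by a subbundle $\O(b)$, of class $\beta-b\alpha^\vee$. The others map to lines. This is the required extension.

Extensions with these properties lie in countably many algebraic families, so one family dominates $\Hom_\beta(\P^1,X_0)$. Let $f$ be a general member, defined on the blowup $\pi:W\to\P^2$ at points $z_j$ with exceptional curves $E_j$. Put
$$\N=\pi_*\coker(T_W\to\pi^*T_{\P^2}\oplus f^*\T).$$
As $f^*\T$ is globally generated, $R^1\pi_*f^*\T=R^1\pi_*f^*\T(-E_j)=0$. We get an exact sequence
$$0\to\pi_*f^*\T\to\N\to\bigoplus T_{z_j}\P^2\to0.$$
The space $H^0(\N)$ is the tangent space to $\HH$ for the family (I), and the coboundary after twisting by $\O(-\ell)$ is $\kappa_\ell$. By generic smoothness, $H^0(\N)\to H^0(\N|_\ell)$ is onto. Lemma \ref{CM} shows that $f$ is unobstructed relative to $\ell$ and that $\N$ is globally generated. In particular, $\HH$ is smooth at $f$.

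Any $\xi\in H^0(E_j,f^*\T)$ lifts to a germ of $\pi_*f^*\T$ at $z_j$. This germ agrees with a global section of $\N$ modulo $\fm_{z_j}\N$. Germs in $\fm_{z_j}\N$ lie in $\pi_*f^*\T$ and restrict on $E_j$ to infinitesimal reparametrizations, because a vector field vanishing at $z_j$ lifts to one tangent to $E_j$. So deformations of $f$ induce all deformations of $f|_{E_j}$, up to reparametrization. By induction, a general deformation of $f$ is fillable on every $E_j$.

Lemma \ref{contract} with $D=\ell$ now gives a filling of some curve of class $\beta$. Fillability is open and $\Hom_\beta(\P^1,X_0)$ is irreducible, so the proposition follows.
\end{proof}

\section{Positive Sections over Curves}

In this section and the next, $X\to C$ is a flag bundle over a smooth projective connected curve of genus $g$, and $G$ is inner. By Steinberg's theorem, $G$ is split over $\C(C)$. We write $\mu_{\min}$ for the least slope of a quotient bundle. We will use Butler's theorem \cite[Thm. 2.1]{Butler}: if $\mu_{\min}(V)$ and $\mu_{\min}(V')$ exceed $2g$, then $H^0(V)\otimes H^0(V')\to H^0(V\otimes V')$ is onto.

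\begin{definition}
A Borel section is \emph{$m$-positive} if $\mu_{\min}(V_\alpha)>m$ for all simple roots $\alpha$. A section of $X$ is \emph{$m$-positive} if it lifts to such a Borel section. \emph{Positive} means $(3g+2)$-positive.
\end{definition}

Let $m\ge3g+2$. By Notation \ref{V}, an $m$-positive section $\sigma$ has $\mu_{\min}(\sigma^*\A)>m$. The property is open when $C$ and $\sigma$ vary. Indeed, the lift deforms with them, since all $L_\gamma$ have vanishing $H^1$.

Let $y$ be a Borel section and $\lambda$ a cocharacter of $G$ over $\C(C)$. Let $\fp^\pm$ be the parabolic subalgebras defined by $\lambda^{\pm1}$, with nilradicals $\fu^\pm$. Assume that they have the same type, with set of marked roots $I$. We say that $\lambda$ is \emph{in general position} if, at the generic point, $\fb_y+\fp^\pm=\fg$, and for each $\alpha\in I$ the two lines $\fu^\pm\cap[\fp_\alpha,\fp_\alpha]$ span $V_\alpha(y)$. A general conjugate of $\lambda$ has this property. Indeed, opposite pairs are dense among all pairs of parabolics of this type, and the unipotent radical of $y$ acts transitively on the lines of $V_\alpha$ other than that of $v$.

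\begin{lemma}\label{boost}
Let $\lambda$ be in general position. There are an effective divisor $Q$ on $C$ and a constant $c$ with the following property. If $\phi\in\C(C)$ is nonconstant and $\phi\equiv1$ modulo $Q$, then $\tau=\lambda(\phi)y$ satisfies
\begin{align*}
\mu_{\min}V_\alpha(\tau)&\ge\mu_{\min}V_\alpha(y)&&\text{for all }\alpha,\\
\mu_{\min}V_\alpha(\tau)&\ge\deg\phi-c&&\text{for }\alpha\in I.
\end{align*}
In particular, $m$-positive Borel sections exist for every $m$.
\end{lemma}

\begin{proof}
Choose rational generators $\xi_\alpha^\pm$ of the lines above. Choose $Q$ so that outside it $\lambda$ and the $\xi^\pm_\alpha$ are regular and $[\fb_y,\fb_y]+\fp^\pm=\fg$. Take its multiplicities so large that $\lambda(\phi)$ is regular along $Q$.

At a zero of $\phi$, the operator $\Ad\lambda(\phi)$ maps $\fp^+$ into itself and $\fu^+$ into $\phi\fu^+$. At a pole the same holds with $\fp^-$, $\fu^-$ and $\phi^{-1}$. Hence it induces a map $y^*\A\to\tau^*\A$ which is regular on $C$. This restricts to a generic isomorphism $V_\alpha(y)\to V_\alpha(\tau)$, giving the first inequality. The image of $\xi_\alpha^+$ vanishes on the zero divisor of $\phi$, and that of $\xi_\alpha^-$ on the polar divisor. The poles of these images are bounded independently of $\phi$. So two line subbundles of degree at least $\deg\phi-c$ generically span $V_\alpha(\tau)$, giving the second inequality. For the last assertion, take $\lambda$ regular.
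\end{proof}

The \emph{Abel map} sends a section $\sigma$ to the tuple of line bundles $(\sigma^*\L_i)$. Its differential is the coboundary of \eqref{atiyah}. Where $H^1(\sigma^*\A)=0$, its fiber is smooth with tangent space $H^0(\sigma^*\A)/H^0(\fz)$.

An \emph{$\alpha$-move} replaces a Borel section by the section of $\P(V_\alpha)$ defined by a nowhere vanishing $u\in H^0(V_\alpha)$. These sections form a unirational family, so they stay in one Abel fiber.

\begin{prop}\label{moves}
Let $\tau$ be a positive lift of $\sigma$. Consider the Borel sections reached from $\tau$ by chains of moves through positive sections. Their images in $X$ cover a neighborhood of $\sigma$ in its Abel fiber.
\end{prop}

\begin{proof}
Let $\tilde M$ be the manifold of positive sections in the Abel fiber of $\tau$. It maps submersively to the Abel fiber of $\sigma$, because the kernel of $\tau^*\A\to\sigma^*\A$ is filtered by some of the $V_\alpha$ and $L_\gamma$. Its tangent bundle is filtered by $F^j=H^0(\A^j)/H^0(\fz)$, and $F^1$ is spanned by the directions of the moves. By the Chow--Rashevskii theorem, it suffices to show that $F^1$ generates the tangent bundle under Lie brackets.

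Let $\xi$ and $\eta$ be local vector fields in $F^1$ and $F^j$, and fix $p\in C$. Let $\omega$ be a local $1$-form on the full flag variety over $p$ which annihilates the image of $\A^j$. Pulling back by evaluation at $p$ gives
$$\omega([\xi,\eta](p))=-d\omega(\xi(p),\eta(p)).$$
Thus the bracket $F^1\otimes F^j\to F^{j+1}/F^j$ is computed pointwise by the bracket of $\fg$.

Write a root of height $j+1$ as $\alpha+\gamma$, with $\alpha$ simple and $\gamma$ a positive root. Put $V'=V_\gamma$ if $j=1$, and $V'=L_\gamma$ otherwise. Up to a nonzero constant, the bracket induces
$$H^0(V_\alpha)\otimes H^0(V')\to H^0(V_\alpha\otimes V')\to H^0(L_{\alpha+\gamma}).$$
The first map is onto by Butler's theorem. The kernel of $V_\alpha\otimes V'\to L_{\alpha+\gamma}$ is a quotient of $V_\alpha\oplus V'$. It therefore has no $H^1$, and the second map is onto.
\end{proof}

\section{Twisting Ruled Surfaces}

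Assume Hypothesis \ref{H} for the fibers of $X\to C$. Fix a reduced divisor $A$ of degree $g+2$ on $C$, and put
$$D=C\times0+A\times\P^1\subset C\times\P^1.$$
The sheaf $\O(-D)$ has no cohomology, so $\Ob_D=H^1(\T(-D))=H^1(\A(-D))$. Let $M$ be the open subset of an Abel fiber where $H^1(\sigma^*\A(-A))=0$. It is smooth and contains the positive sections of that fiber. Let $\E$ be the vector bundle on $M$ with fibers $H^0(\sigma^*\A(-A))$.

\begin{definition}
A \emph{tooth} at $\sigma\in M$ is a section $f$ over $C\times\P^1$ which equals $\sigma$ on $C\times0$ and has $\Ob_D(f)=0$. Its \emph{class} is the class of its rulings $f|_{p\times\P^1}$.
\end{definition}

By the Leray spectral sequence, a tooth is the same as a morphism $f:\P^1\to M$ with $f(0)=\sigma$ and $f^*\E$ nef. Such a curve is free, since $T_M$ is a quotient of an extension of a globally generated bundle by $\E$. If $f$ and $f'$ are teeth with $f(\infty)=f'(0)$, their union can therefore be smoothed keeping $f(0)$ fixed \cite[II.7.6]{Kollar}. By semicontinuity the smoothing is again a tooth.

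For distinct $p,p'\in C$ there is an inclusion $\O_C(-A)\subset\O_C(-p-p')$. Since $\T(-1)$ has no $H^1$ on a ruling, a tooth satisfies $H^1(\T(-C\times0-p\times\P^1-p'\times\P^1))=0$. Consequently:
\begin{equation}\label{two}
\text{any two rulings of a tooth at $\sigma$ deform independently as based curves.}
\end{equation}

\begin{lemma}\label{linetooth}
Let $\tau$ be a positive lift of $\sigma$, and let $\alpha$ be marked. Let $\sigma'$ be the image of a general $\alpha$-move of $\tau$. If $\sigma_n\to\sigma$ in $M$, then for $n\gg0$ there are teeth $f_n$ at $\sigma_n$ of class $\alpha^\vee$, with $f_n(\infty)\to\sigma'$.
\end{lemma}

\begin{proof}
Let $u\in H^0(V_\alpha)$ define the move. The section $v+tu$ of $V_\alpha\boxtimes\O(1)$ has a finite reduced zero scheme $Z$, disjoint from $D$ and from $C\times\infty$. Let $W$ be the blowup along $Z$, with exceptional divisor $E$. We obtain a birational morphism $f:W\to\P(V_\alpha)\subset X$, which maps the exceptional curves to lines. We claim that $f$ is unobstructed relative to $D$.

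The Euler sequence identifies $H^1(f^*T_{\P(V_\alpha)/C}(-D))$ with
$$H^1(W,V_\alpha(-A)(-E))=H^1(C\times\P^1,V_\alpha(-A)\otimes I_Z).$$
Since $H^1(C,V_\alpha(-A))=0$, this is a quotient of the sum of the fibers of $V_\alpha$ at the points of $Z$. The map $\kappa_D$ is induced by the derivatives of $v+tu$ at these points, which are isomorphisms. So $\kappa_D$ covers the contribution of $T_{\P(V_\alpha)/C}$.

It remains to show that $H^1(f^*\N(-D))=0$, where $\N$ is the normal bundle of $\P(V_\alpha)$ in $X$. The map $f$ contracts the strict transform $E'$ of the rulings through $Z$. We have $f^*\sigma(C)=C\times0+E'$ and $Rf_*\O(E')=\O$. So the group in question is $H^1(C,U(-A))$, where $U$ has fibers $H^0(l,N_l(-x))$, for $l$ a fiber of $\P(V_\alpha)$ and $x$ its point on $\sigma$.

The bundle $U$ is associated with the Borel reduction $\tau$, and we compute its weights. Split $N_l$ into torus-equivariant line bundles. A summand of degree $d\ge0$ and weight $\gamma$ at $x$ contributes the weights $\gamma-i\alpha$ for $1\le i\le d$. The weight $\gamma-d\alpha$ is a normal weight at the other fixed point $s_\alpha x$, so it is a positive root, as is $\gamma$. Thus all weights of $U$ are nonzero sums of simple roots. Hence $U$ is filtered by line bundles of degree greater than $3g+2$, and the claim follows.

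Sections near $\sigma$ extend to sections over $D$ near $f|_D$, because the rulings are free. Now apply the last part of Lemma \ref{contract}.
\end{proof}

\begin{prop}\label{teeth}
Let $\sigma$ be positive. There are teeth at $\sigma$ of every effective class. There is a class $\beta_0$ such that, whenever $\beta-\beta_0$ is effective, the derivatives at $0$ of the teeth of class $\beta$ span $T_\sigma M$.
\end{prop}

\begin{proof}
Let $Z_\beta\subset M$ be the closure of the constructible set of values $f(\infty)$, for $f$ a tooth at $\sigma$ of class $\beta$. The constant tooth gives $\sigma\in Z_0$.

Suppose that a point of $Z_\beta$ has a positive lift. If $\alpha$ is marked, the image in $M$ of a general $\alpha$-move of this lift lies in $Z_{\beta+\alpha^\vee}$. To see this, apply Lemma \ref{linetooth} to a sequence of values $f(\infty)$ converging to the point, and smooth the unions of the two teeth. By closedness the same holds for every $\alpha$-move with image in $M$, including the trivial one. This gives the first assertion. Moves for unmarked roots do not change the section of $X$.

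By Proposition \ref{moves} and Baire's theorem, some $Z_{\beta_0}$ contains a nonempty open set of positive sections. Using trivial moves, so does $Z_\beta$ whenever $\beta-\beta_0$ is effective. By generic smoothness, some tooth $f$ of class $\beta$ has $f^*T_M$ ample. Its derivative at $0$ can then be deformed to a general vector.
\end{proof}

Call a class in a fiber $X_0$ \emph{good} if it is the class of a positive section of $X_0\times\P^1\to\P^1$. Good classes exist by Lemma \ref{boost}. All their coefficients are positive, because the class of the lift is strictly dominant. Composing with self-maps of $\P^1$ shows that their multiples are good. So we may take $\beta$ good in Proposition \ref{teeth}.

\begin{cor}\label{quadrics}
Let $\beta_1,\beta_2$ be good classes and $x\in X_0$. A general pair of curves of these classes based at $x$ is the restriction to the two axes of a morphism $h:\P^1\times\P^1\to X_0$ with $H^1(h^*\T(-1,-1))=0$.
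\end{cor}

\begin{proof}
Take $C=\P^1$ and a tooth of class $\beta_2$ at a positive section of class $\beta_1$. It has the stated vanishing, so restriction to the axes is smooth there. Translate it so that $h(0,0)=x$, and use the irreducibility of the space of pairs.
\end{proof}

\section{Combs over Surfaces}

\begin{theorem}\label{regular}
Let $X\to S$ be a flag bundle over a smooth quasi-projective surface, with $G$ absolutely simple. Assume Hypothesis \ref{H} for the fibers. If $X$ has a rational section, then it has a section.
\end{theorem}

We may assume that the fibers have positive dimension. Put $K=\C(S)$.

\begin{construction}\label{setup}
Choose a smooth compactification $\bar S$ with simple normal crossing boundary. The family corresponds to a torsor under a group with reductive identity component. By \cite[Thm. 1.1]{CGR}, over $K$ this torsor has a reduction to a finite subgroup, of order $r$ say. Let $\Sigma$ be the stack obtained from $\bar S$ by taking an $r$-th root of each boundary component, and let $\Delta$ be its reduced boundary. By Abhyankar's lemma, the torsor extends over the generic points of $\Delta$. Torsors under reductive groups extend uniquely across closed points of regular surfaces \cite[Thm. 6.13]{CTS}, as do \'etale covers. So $X$ extends to a flag bundle over $\Sigma$.

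Kawamata's covering lemma \cite[Thm. 17]{Kaw} gives a finite flat cover $S'\to\Sigma$ by a smooth projective surface, \'etale over the generic points of $\Delta$. After a further \'etale cover, $G$ is inner over $S'$.

Fix a sufficiently ample divisor $H$ on $S'$. By general position, any finite number of general curves $C\in|H|$ have the following properties. They are smooth, immersed in $\Sigma$ and birational to their images in $\bar S$. Their total image in $S$ has only ordinary double points. They meet $\Delta$ transversally at distinct points, in tangent directions with trivial stabilizer. Let $N_C$ be the normal bundle of $\nu:C\to\Sigma$. Then $N_C(-\Delta)$ is the restriction of $H+K_{S'/\Sigma}-\Delta$, which we may assume very ample.
\end{construction}

\begin{lemma}\label{possection}
For every $m\ge3g(C)+2$ there is a rational section $\sigma$ whose restriction to a general $C\in|H|$ is $m$-positive.
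\end{lemma}

\begin{proof}
By openness, it suffices to find $\sigma$ which is regular along one curve $C$ and $m$-positive on it. Let $x\in X(K)$. Choose a $K$-cocharacter $\lambda$ defining a pair of opposite minimal $K$-parabolics. They have the same type, and every root marked for $X$ is marked for them. Take $C$ general, so that $x$ is regular along $C$ and $\lambda$ is defined over the local ring $R\subset K$ of its image.

Apply Lemma \ref{boost} to the adjoint quotient of the Levi of $x|_C$. We obtain a lift $y$ of $x|_C$ with $\mu_{\min}V_\alpha(y)>m$ for every unmarked $\alpha$. The $R$-points of the two unipotent radicals generate a subgroup of $G(R)$ whose reduction is Zariski dense. After conjugating $\lambda$, we may therefore assume that it is in general position with respect to $y$. Let $Q$ be as in Lemma \ref{boost}.

Embed $\bar S$ in projective space. Choose a form $h$ vanishing on the image of $Q$ and wherever $\lambda$ is undefined, but not on $C$. Put $\phi=1+h^ns_1/s_0$, where $n$ is large and $s_0,s_1$ are general forms of large degree with $\deg s_0=\deg(h^ns_1)$. Let $\sigma=\lambda(\phi)x$.

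At the points of $C$ where $h=0$, the element $\lambda(\phi)$ is regular on $\Sigma$. Near any other point of $C$, the function $\phi$ is a morphism to $\P^1$, and $x$ lies in the open orbits of both parabolics. On these orbits $(t,x)\mapsto\lambda(t)x$ extends to $t=0$ and to $t=\infty$ respectively. So $\sigma$ is regular along $C$. Its lift $\lambda(\phi)y$ is $m$-positive by Lemma \ref{boost}.
\end{proof}

Fix such a $\sigma$, with $m$ large in terms of $H$. Resolve it by a sequence of blowups of points $\pi:\tilde\Sigma\to\Sigma$. Let $E_1,\dots,E_e$ be the total transforms of the exceptional curves lying over $S$, in the order of the blowups. We keep the name $\Delta$ for its total transform. Below, $D$ runs over the divisors
\begin{equation}\label{divisors}
\Delta,\quad\Delta+E_1,\quad\dots,\quad\Delta+E_e.
\end{equation}

A general $C$ misses the centers of $\pi$. For a sheaf $\G$ which is locally free along $C$, a section of $\G\otimes N_C$ is a simple polar part along $C$. The obstruction to realizing it globally defines a map $\nu_*:H^0(C,\G\otimes N_C)\to H^1(\G)$. Its Serre dual is the restriction map $\Ext^1(\G,K_\Sigma)\to H^1(C,\G^\vee\otimes K_\Sigma)$.

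\begin{lemma}\label{span}
Let $(C,s)$ range over a dense open set of pairs with $C\in|H|$ and $s\in H^0(N_C(-\Delta))$. Let $w$ range over $T_{\sigma|_C}M\subset H^0(C,\sigma^*\T)$. Then the classes $\nu_*(sw)$ span $\Ob_D(\sigma)$.
\end{lemma}

\begin{proof}
Since $\sigma^*\A$ is a quotient of $\pi^*\fg$ and $R^1\pi_*\O(-D)=0$, we have
$$H^1(\tilde\Sigma,\sigma^*\A(-D))=H^1(\Sigma,\G),\qquad\G=\pi_*(\sigma^*\A(-D)).$$
For large $m$, the products of the sections $s$ with $H^0(C,\sigma^*\A)$ span $H^0(C,\G\otimes N_C)$, by the base point free pencil trick. By duality, it suffices to show that an extension $\eta\in\Ext^1(\G,K_\Sigma)$ which splits on a general $C$ is zero.

We use the argument of Grauert and M\"ulich. Put $\mathcal F=\G^\vee\otimes K_\Sigma$. For large $m$ we have $H^0(C,\mathcal F(H))=0$. In particular the splittings are unique, so they form a splitting over the incidence variety $I\subset S'\times U$, for some dense open $U\subset|H|$. Its derivative along the fibers of $I\to S'$ is a section of $\mathcal F\otimes\Omega_{I/S'}$.

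On $C$, the bundle $T_{I/S'}$ is the kernel of a surjection from a trivial bundle to $\O_C(H)$. By the Koszul complex, $\Omega_{I/S'}|_C$ embeds in a sum of copies of $\O_C(H)$. Hence the derivative vanishes, and the splitting descends to the image of $I$. This image is open and contains an ample curve, so its complement is finite. The normalized trace gives a splitting of $\eta$ on $\Sigma$ minus a finite set. A retraction onto the line bundle $K_\Sigma$ extends across a finite set, so $\eta=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{regular}]
\emph{The teeth.} By Lemma \ref{span} and Proposition \ref{teeth}, we can successively choose general pairs $(C_i,s_i)$ and teeth $f_i$ at $\sigma|_{C_i}$ of good classes, with derivatives $w_i$, so that the following holds. For each $D$ in \eqref{divisors}, the classes $\nu_{i*}(s_iw_i)$ span $\Ob_D(\sigma)$, even after any one of them is removed.

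Let $\hat\Sigma\to\tilde\Sigma$ be the blowup at the zeros of the $s_i$ and at the points where the $C_i$ meet $\Delta$. On $\hat\Sigma$ the curves $C_i$ miss the stacky points, and $s_i$ trivializes the normal bundle of $C_i$. Replace $\Delta$, and with it each $D$, by its strict transform on $\hat\Sigma$. These divisors now miss the $C_i$. The derived direct image of the new $\O(-D)$ is the old one, so the spaces $\Ob_D(\sigma)$ are unchanged. Our spanning classes become $\nu_{i*}(w_i)$.

By \eqref{two}, Corollary \ref{quadrics} and Proposition \ref{fill}, we can deform the teeth to satisfy two further conditions. At each double point of $\bigcup C_i$, the two rulings extend to a quadric as in Corollary \ref{quadrics}. At each zero of an $s_i$, the ruling is fillable. Each condition is dense and open on the product of the deformation spaces of the teeth, and the spanning property is open.

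\emph{Smoothing the comb.} Form the family (III) for the curves $C_i$ in $\hat\Sigma$. The section $\sigma$, the teeth and the quadrics glue to a section $f_0$ over $\W_0$. The ideal of $\hat\Sigma$ in $\W_0$ is filtered by the sheaves $\O(-1,-1)$ on the quadrics and $\O(-C_i\times0)$ on the teeth. These have no $H^1$ after tensoring with $f_0^*\T$. So $\Ob_D(f_0)$ injects into $\Ob_D(\sigma)$.

To compute $\kappa_D(\partial/\partial\epsilon_i)$, extend $f_0$ locally and restrict to $\hat\Sigma\setminus\bigcup C_j$. Along a branch $x=0$ of $C_i$ we have $t=\epsilon_i/x$. So the first order variation has polar part $w_i/x$ along each branch of $C_i$, and no other poles. Thus $\kappa_D(\partial/\partial\epsilon_i)$ restricts to $\pm\nu_{i*}(w_i)$.

It follows that $f_0$ is unobstructed relative to each $D$, and that $\ker\kappa_\Delta$ lies in no coordinate hyperplane. By Lemma \ref{deform}, there are points of $\HH_\Delta$ arbitrarily near $f_0$ at which all $\epsilon_i$ are nonzero. They are sections $f$ over $\hat\Sigma$ with $\Ob_D(f)=0$ for every $D$ in \eqref{divisors}.

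\emph{Removing the base points.} Let $E$ be the exceptional curve over a zero of $s_i$. Its preimage in $\W_0$ is the union of $E$, on which $f_0$ is constant, and a fillable ruling. So $f|_E$ converges to this ruling after reparametrization, and it is fillable for $f$ near $f_0$. Use Lemma \ref{contract}, relative to $\Delta$, to contract all these curves while keeping all the conditions $\Ob_D=0$.

Next contract $E_e,\dots,E_1$ in turn. At the stage where $E_j$ is the last exceptional curve, we have $\Ob_\Delta(f)=0$ and $\Ob_{\Delta+E_i}(f)=0$ for $i\le j$. The map $H^0(E_j,f^*\A)\to H^0(E_j,f^*\T)$ is onto, because $E_j\cong\P^1$. So the obstruction to extending an element of $H^0(E_j,f^*\T)$ to $H^0(f^*\T(-\Delta))$ lies in $\Ob_{\Delta+E_j}(f)=0$. Thus restriction to $E_j$ is a submersion on the smooth space of deformations of $f$ relative to $\Delta$. By Proposition \ref{fill}, a small deformation makes $f|_{E_j}$ fillable. Lemma \ref{contract} then contracts $E_j$ and keeps the remaining vanishings.

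In the end we have a section over a blowup of $\Sigma$ at boundary points only. Its restriction to $S$ is the required section.
\end{proof}

\section{Proof of the Main Theorem}

\begin{proof}[Proof of Theorem \ref{main}(1)]
By Theorem \ref{zhu}, it suffices to show that a flag bundle satisfying \eqref{long} which has a rational section has a section. We may assume $k=\C$. Indeed, the data descend to a countable algebraically closed field, and a section over $\C$ specializes to one over that field.

We use induction on the rank of $G$, in the spirit of \cite[Lem. 12.1]{Zhu}. An adjoint group is a product of Weil restrictions of absolutely simple groups from finite \'etale covers of $S$, and $X$ decomposes accordingly. So we may assume that $G$ is absolutely simple and that some root is marked.

Let $J$ be the set of unmarked long simple roots. It is nonempty and stable under monodromy. Choose a marked root at maximal distance from $J$ in the Dynkin diagram, and let $O$ be its monodromy orbit. Let $X\to X_O$ be the projection to the flag bundle with marked set $O$.

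Suppose first that $O$ is not a short root of $F_4$. By Proposition \ref{lines} and Theorem \ref{regular}, $X_O$ has a section. Its preimage $X'\subset X$ is a flag bundle over $S$, whose diagram is obtained by deleting $O$. It has a rational section, since $G(K)$ acts transitively on $X_O(K)$ \cite[Thm. 4.13]{BT}. A shortest path from any remaining marked root to $J$ avoids $O$, by the maximality of the distance. So $X'$ satisfies \eqref{long}, and it has a section by induction.

In the remaining case $G$ has type $F_4$ and a short root is marked. Then $G_K$ is split \cite{BP}, so every flag bundle of $G$ has a rational section. Number the roots along the diagram so that $\alpha_1,\alpha_2$ are long. Proposition \ref{lines} and Theorem \ref{regular} give a parabolic subgroup over $S$ with marked set $\{\alpha_1\}$. By induction, applied to its Levi of type $C_3$, it contains a parabolic whose only unmarked root is $\alpha_2$. Enlarge this to the parabolic with unmarked roots $\alpha_1,\alpha_2$. By induction in type $A_2$, the latter contains one whose only unmarked root is $\alpha_1$. At least one of $\alpha_1,\alpha_2$ is unmarked for $X$, so one of these two parabolics gives a section of $X$.
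\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(2)]
By taking products with trivial bundles, we may assume that $G$ is simple and simply connected and that no long simple root is unmarked. Let $S\subset\P^3$ be a smooth sextic with $\Pic S=\mathbb ZH$, where $H$ is the hyperplane class \cite{Ter}. Serre's construction, applied to a large general set of points, gives an $SL_2$-bundle $V$ with $\deg c_2(V)$ prime to $6$. Let $\mathcal P$ be the $G$-torsor induced through the subgroup $SL_2$ of a long root. It is Zariski locally trivial.

Suppose that $\mathcal P/P$ has a section. Lift it to a rational section of the full flag bundle, and resolve the lift by blowups with total exceptional divisors $E_i$. The associated torsor under the maximal torus has class
$$a\otimes H+\sum m_i\otimes E_i,$$
with $a$ and the $m_i$ in the coroot lattice. The characters of $P$ vanish on the $m_i$, because the section of $\mathcal P/P$ is regular. So the $m_i$ are integral combinations of unmarked simple coroots.

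Let $q$ be the Weyl invariant integral quadratic form which equals $1$ on the coroots of long roots. We compute $\mathrm{ch}_2$ of the adjoint bundle once from $V$ and once from the torus reduction. Cancelling the common constant gives
$$\deg c_2(V)=\sum q(m_i)-6q(a).$$
If $G$ is simply laced, all $m_i$ are zero. Otherwise the short simple roots form a diagram of type $A$, and on the lattice of their coroots $q$ is divisible by the ratio $2$ or $3$ of the squared root lengths. In every case $\deg c_2(V)$ is not prime to $6$, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
In (1), let $\mathcal P$ be the torsor and $P$ the parabolic. Then $G/P$ satisfies \eqref{long}, and $\mathcal P/[P,P]\to\mathcal P/P$ is a universal torsor. So Theorem \ref{main}(1) applies.

In (2), a quadric of dimension at least four satisfies \eqref{long}, and the generic fiber has a point by the Tsen--Lang theorem. For rank five, apply the preceding construction to $G=\mathrm{Spin}_5$ and the three-dimensional quadric.
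\end{proof}

\end{document}
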